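# A short proof of the Riehl–Shulman adjunction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riehl and Shulman proved that, for a functor from a Rezk type to a Segal type, five notions of "having a left adjoint" are equivalent propositions. The difficult notion is the half-adjoint one, which includes two coherence tetrahedra. We give a short proof of the full theorem from the rules of simplicial type theory and elementary homotopy type theory. We never compute the coherence cells: their existence and uniqueness follow from regrouping an iterated Σ-type into contractible pairs.

## 1. Introduction

The capstone of Riehl and Shulman's *A type theory for synthetic ∞-categories* is its adjunction theorem [RS, Theorem 11.23]. It compares adjunctions defined by equivalences of hom-types with adjunctions defined by a unit, a counit and coherence data. It also shows that a left adjoint is unique together with all these data. We reprove this theorem and its versions for Segal types, with the same definitions and hypotheses.

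### Previous work

The hardest part of the original proof is the half-adjoint comparison [RS, Theorem 11.14]. It translates the coherence of a half-adjoint equivalence into simplices, in four stages:

1. Prove that representable families and suitable families of identity types are covariant, and apply the dependent Yoneda lemma.
2. Compute both sides of the resulting equation between paths.
3. Convert this equation, by covariant transport, into a pair of prisms with a shared square.
4. Fill one prism explicitly and cut the other into three tetrahedra.

I know of no other published proof of this comparison in simplicial type theory. Later work uses the theorem, as in [Lo], or extends its transposing part to relative adjunctions [We]. The Yoneda lemma has been formalized [KRW], and the sHoTT library now includes a development of adjunctions (see [KSA]). De Jong, Kraus and Ljungström [JKL] have extended unique inner horn filling to all dimensions.

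Outside type theory, Riehl and Verity proved homotopical uniqueness of coherent adjunctions in quasi-categorically enriched categories [RV, Theorems 4.4.11 and 4.4.18]. Their proof uses simplicial computads and a lifting theorem for the counit.

### What is new

The theorem is not new. The contribution is a proof that dispenses with all four stages above. When the unit is universal, the other cells fall into three pairs, and each pair ranges over a contractible type.

| Pair | Why its type is contractible |
|---|---|
| counit $\varepsilon$, first triangle $\alpha$ | it is a product of fibers of equivalences |
| face $\mu$, tetrahedron $\omega$ | it is the type of fillers of an inner horn |
| second triangle $\beta$, tetrahedron $\tau$ | it is a fiber of a projection between contractible types |

The last row is Lemma 6, the main new step. The proof uses no covariant families, dependent Yoneda lemma, prisms, slices or calculations with paths between paths. It assumes no lemma of [RS]; even associativity of composition is proved below.

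Several ideas are borrowed.

- Pairing each cell with one of its faces comes from [RV, §§4.1–4.3].
- Splitting the data into contractible pairs is also how [HoTT, Theorem 4.2.13] treats half-adjoint equivalences.
- Lemma 1 is a small version of Joyal's retract argument [Lu, 2.3.2.1]. It uses a three-case formula on $\Delta^2\times\Delta^2$, where [RS, Proposition 5.21] uses a six-case formula on $\Delta^3\times\Delta^2$.
- Lemmas 2–5 are standard category theory, and Lemma 5 is an instance of mates [KS]. The final uniqueness argument follows the outline in [RS].

Section 7, which the main proof does not use, recovers the dependent Yoneda lemma and the comparison of incoherent adjunctions. The proofs have not been machine-checked.

## 2. Definitions and statement

### Foundations

We work in the type theory of [RS, §§2 and 3.1]. It has a totally ordered interval $\mathbb 2$ with endpoints $0,1$. It also has extension types, whose elements are maps on a shape with judgmentally prescribed values on a subshape. Terms may be defined by cases on inequalities in $\mathbb 2$, provided the cases agree on overlaps. We write $\equiv$ for judgmental equality and $=$ for the identity type.

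As in [RS], we assume function extensionality and relative function extensionality:

**(RFE)** For a family of contractible types over a shape, the type of sections extending a given section on a subshape is contractible.

We use the elementary theory of equivalences, propositions and contractible types from [HoTT, Chapters 2–5], without univalence. In particular, Π distributes over Σ, equivalences have contractible fibers, and retracts of contractible types are contractible. We name three further facts.

- **(H1)** If $Z$ is contractible, then $\sum_{z:Z}P(z)\simeq P(z_0)$ for every $z_0:Z$ [HoTT, Lemma 3.11.9].
- **(H2)** If $\sum_zP(z)$ is contractible and $P(z_0)$ has an element, then $P(z)\simeq(z_0=z)$ for all $z$ [HoTT, Theorem 5.8.2].
- **(H3)** Suppose that $U$ is a proposition, that $P$ implies $U$, and that $U$ implies that $P$ is contractible. Then $P$ is a proposition equivalent to $U$. Indeed, $P$ is contractible if inhabited, and $P$ and $U$ imply each other.

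### Simplices

Let $\Delta^n=\{(t_1,\dots,t_n)\mid t_n\le\dots\le t_1\}$. An *arrow* $v:\hom_X(x,y)$ is a map $\mathbb 2\to X$ with $v(0)\equiv x$ and $v(1)\equiv y$. The constant arrow at $x$ is $\mathrm{id}_x$.

The type $\mathrm{Tri}(v,w;z)$ consists of the maps $p:\Delta^2\to X$ with
$$p(t,0)\equiv v(t),\qquad p(1,t)\equiv w(t),\qquad p(t,t)\equiv z(t).$$
Suppose given arrows $e_{ij}:\hom(x_i,x_j)$ for $0\le i<j\le3$, and triangles
$$p:\mathrm{Tri}(e_{01},e_{12};e_{02}),\qquad q:\mathrm{Tri}(e_{12},e_{23};e_{13}),$$
$$r:\mathrm{Tri}(e_{02},e_{23};e_{03}),\qquad m:\mathrm{Tri}(e_{01},e_{13};e_{03}).$$
The type $\mathrm{Tet}(p,q,r,m)$ consists of the maps $T:\Delta^3\to X$ with
$$T(s,t,0)\equiv p(s,t),\quad T(1,s,t)\equiv q(s,t),\quad T(s,s,t)\equiv r(s,t),\quad T(s,t,t)\equiv m(s,t).$$

A type is *Segal* if $\sum_z\mathrm{Tri}(v,w;z)$ is contractible for all composable $v,w$. The first component of the center is written $w\circ v$. A triangle determines its third edge, so this condition says that every map on $\Lambda^2_1=\{(s,t)\mid s\equiv1\vee t\equiv0\}$ has a contractible type of extensions to $\Delta^2$.

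In a Segal type, $x\cong y$ is the type of arrows from $x$ to $y$ equipped with a left inverse and a right inverse. The Segal type is *Rezk* if the canonical maps $(x=y)\to(x\cong y)$ are equivalences. In that case $\sum_y(x\cong y)$ is contractible.

Juxtaposition denotes composition of functions and the action of functions on simplices. For example, if $\gamma$ is a simplex in a function type, then $g\gamma h$ is the simplex $t\mapsto g\,\gamma(t)\,h$. These operations are judgmentally associative and commute with taking faces.

Swapping arguments identifies an arrow or triangle $\gamma$ in $X^K$ with the family of its components $\gamma_k$ in $X$. Both round trips are judgmental identities.

### Adjunction data

Let $A,B$ be Segal types, with $f:A\to B$ and $u:B\to A$. The type of *transposing adjunctions* is
$$\mathrm{Transp}(f):=\prod_{a:A}\prod_{b:B}\bigl(\hom(fa,b)\simeq\hom(a,ub)\bigr).$$

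For $\eta:\hom(1_A,uf)$, define
$$\varphi_{a,b}:\hom(fa,b)\to\hom(a,ub),\qquad \varphi_{a,b}(k):=uk\circ\eta_a .$$
Let $\mathrm{Univ}(\eta)$ be the proposition that every $\varphi_{a,b}$ is an equivalence.

For $\varepsilon:\hom(fu,1_B)$, the two triangle identities are the types
$$R(\varepsilon):=\mathrm{Tri}(\eta u,u\varepsilon;\mathrm{id}_u),\qquad L(\varepsilon):=\mathrm{Tri}(f\eta,\varepsilon f;\mathrm{id}_f).$$
The square $(s,t)\mapsto\varepsilon(s)\varepsilon(t)$ in $B^B$ has diagonal $\varepsilon*\varepsilon$. We name its two halves, and one degenerate triangle:
$$\begin{aligned}
n_1&:\mathrm{Tri}(fu\varepsilon,\varepsilon;\varepsilon*\varepsilon),& n_1(s,t)&:=\varepsilon(t)\varepsilon(s),\\
n_2&:\mathrm{Tri}(\varepsilon fu,\varepsilon;\varepsilon*\varepsilon),& n_2(s,t)&:=\varepsilon(s)\varepsilon(t),\\
d&:\mathrm{Tri}(\mathrm{id}_{fu},\varepsilon;\varepsilon),& d(s,t)&:=\varepsilon(t).
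\end{aligned}$$
For $\alpha:R(\varepsilon)$, let $\mathrm{Coh}(\varepsilon,\alpha)$ be the type of quadruples
$$\beta:L(\varepsilon),\quad \mu:\mathrm{Tri}(f\eta u,\varepsilon*\varepsilon;\varepsilon),\quad \omega:\mathrm{Tet}(f\alpha,n_1,d,\mu),\quad \tau:\mathrm{Tet}(\beta u,n_2,d,\mu).$$
The *quasi-diagrammatic*, *half-adjoint diagrammatic* and *bi-diagrammatic* adjunctions with unit $\eta$ [RS, Definitions 11.2, 11.3 and 11.6] form the types
$$\begin{aligned}
\mathrm{Quasi}(\eta)&:=\textstyle\sum_\varepsilon R(\varepsilon)\times L(\varepsilon),\\
\mathrm{Half}(\eta)&:=\textstyle\sum_\varepsilon\sum_{\alpha:R(\varepsilon)}\mathrm{Coh}(\varepsilon,\alpha),\\
\mathrm{Bi}(\eta)&:=\textstyle\bigl(\sum_\varepsilon R(\varepsilon)\bigr)\times\bigl(\sum_{\varepsilon'}L(\varepsilon')\bigr).
\end{aligned}$$
We write $\|{-}\|$ for propositional truncation.

**Theorem.** *Let $A$ and $B$ be Segal types and let $u:B\to A$.*

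**(a)** *For all $f$ and $\eta$, the types $\mathrm{Half}(\eta)$, $\mathrm{Bi}(\eta)$ and $\|\mathrm{Quasi}(\eta)\|$ are propositions equivalent to $\mathrm{Univ}(\eta)$.*

**(b)** *For all $f,\eta,\varepsilon$ and $\alpha:R(\varepsilon)$, the same holds for $\mathrm{Coh}(\varepsilon,\alpha)$, $\sum_{\varepsilon'}L(\varepsilon')$ and $\|L(\varepsilon)\|$.*

**(c)** *For all $f$,*
$$\mathrm{Transp}(f)\simeq\sum_\eta\mathrm{Univ}(\eta)\simeq\sum_\eta\mathrm{Half}(\eta)\simeq\sum_\eta\mathrm{Bi}(\eta).$$

**(d)** *If $B$ is Rezk, the following five types are equivalent propositions:*
$$\sum_f\mathrm{Transp}(f),\quad \sum_{f,\eta}\mathrm{Univ}(\eta),\quad \sum_{f,\eta}\mathrm{Half}(\eta),\quad \sum_{f,\eta}\mathrm{Bi}(\eta),\quad \Bigl\|\sum_{f,\eta}\mathrm{Quasi}(\eta)\Bigr\|.$$

Part (d) is [RS, Theorem 11.23]. Parts (a) and (b) give Corollaries 11.21 and 11.22 there, and part (c) gives Theorems 11.13 and 11.14.

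## 3. Segal types

**Lemma 1 (inner horn).** *For triangles $p,q,r$ as above in a Segal type $X$, the type $\sum_m\mathrm{Tet}(p,q,r,m)$ is contractible.*

*Proof.* The three triangles glue to a map $H$ on the subshape
$$\Lambda=\{t_3\equiv0\ \vee\ t_1\equiv1\ \vee\ t_1\equiv t_2\}\subseteq\Delta^3 .$$
A tetrahedron determines its fourth face, so our type is equivalent to the type $E$ of extensions of $H$ to $\Delta^3$.

For $T:\Delta^3\to X$ and points $(i,j),(s,t)$ of $\Delta^2$, put
$$\widehat T(i,j)(s,t):=\begin{cases}T(i,j,t)& s\le j,\\ T(i,s,t)& j\le s\le i,\\ T(s,s,t)& i\le s.\end{cases}$$
The cases agree on overlaps, since the argument of $T$ is always $(\max(i,s),\max(j,s),t)$. This point lies in $\Lambda$ in each of the following situations:

- $t\equiv0$, when its third coordinate is $0$;
- $s\equiv1$ or $i\equiv1$, when its first coordinate is $1$;
- $i\equiv j$, when its first two coordinates agree.

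In these situations the same formula defines $\widehat H(i,j)(s,t)$.

Let $P(i,j)$ be the type of extensions of $\widehat H(i,j):\Lambda^2_1\to X$ to $\Delta^2$. It is contractible because $X$ is Segal. Over the subshape $i\equiv1\vee i\equiv j$, the family $P$ has the section $\widehat H$. By (RFE), the type $Q$ of sections of $P$ extending this one is contractible.

Now $T\mapsto\widehat T$ maps $E$ to $Q$. In the other direction, send $G:Q$ to
$$(t_1,t_2,t_3)\mapsto G(t_1,t_2)(t_2,t_3).$$
On each face of $\Lambda$, the boundary conditions on $G$ make this $\widehat H(t_1,t_2)(t_2,t_3)\equiv H(t_1,t_2,t_3)$. So it belongs to $E$. Finally, $\widehat T(t_1,t_2)(t_2,t_3)\equiv T(t_1,t_2,t_3)$. Thus $E$ is a retract of $Q$. ∎

**Lemma 2 (category laws).** *Let $X$ be Segal.*

1. *$\mathrm{Tri}(v,w;z)\simeq(w\circ v=z)$.*
2. *Composition is unital and associative. Functions between Segal types preserve identities and composites.*
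3. *Every $S:\mathbb 2\times\mathbb 2\to X$ satisfies $S(1,-)\circ S(-,0)=S(-,1)\circ S(0,-)$.*
4. *For $g,h:K\to X$, $\gamma:\hom(g,h)$ and $k:\hom_K(x,y)$, we have $hk\circ\gamma_x=\gamma_y\circ gk$.*
5. *$X^K$ is Segal for every type $K$.*

*Proof.* (1) is an instance of (H2).

(2) The triangles $(s,t)\mapsto v(s)$ and $(s,t)\mapsto v(t)$ give the unit laws. Functions preserve constant arrows and triangles, hence identities and composites. For associativity, let $p,q,r$ witness the composites $w\circ v$, $z\circ w$ and $z\circ(w\circ v)$. Lemma 1 supplies an element of $\mathrm{Tri}(v,z\circ w;z\circ(w\circ v))$. Apply (1).

(3) The triangles $(s,t)\mapsto S(s,t)$ and $(s,t)\mapsto S(t,s)$ identify both composites with the diagonal of $S$.

(4) Apply (3) to $S(s,t):=\gamma(s)(k(t))$.

(5) Swapping arguments gives $\sum_z\mathrm{Tri}(v,w;z)\simeq\prod_{x:K}\sum_{z'}\mathrm{Tri}(v_x,w_x;z')$, a product of contractible types. ∎

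## 4. Transposition

From now on $A$ and $B$ are Segal and $u:B\to A$.

For an arrow $k:\hom(c,b)$ in any type and $s:\mathbb 2$, define its initial segment $k|_s:\hom(c,k(s))$ by
$$k|_s(t):=\begin{cases}k(t)&t\le s,\\ k(s)&s\le t.\end{cases}$$
Then $k|_0\equiv\mathrm{id}_c$ and $k|_1\equiv k$. This is the connection square of [RS].

**Lemma 3 (Yoneda for hom-types).** *For $a:A$ and $c:B$, the map*
$$\hom(a,uc)\to\prod_{b:B}\bigl(\hom(c,b)\to\hom(a,ub)\bigr),\qquad e\mapsto\lambda b.\,\lambda k.\;uk\circ e,$$
*is an equivalence.*

*Proof.* The inverse is $\Phi\mapsto\Phi_c(\mathrm{id}_c)$. One round trip is the unit law. For the other, fix $\Phi$ and $k:\hom(c,b)$, and apply Lemma 2(3) to $S(s,t):=\Phi_{k(s)}(k|_s)(t)$. This gives
$$\Phi_b(k)\circ\mathrm{id}_a=uk\circ\Phi_c(\mathrm{id}_c).$$
The unit law and function extensionality finish the proof. ∎

Now fix $f$, $\eta$ and $\varepsilon$, and define
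$$\psi^\varepsilon_{a,b}:\hom(a,ub)\to\hom(fa,b),\qquad \psi^\varepsilon_{a,b}(l):=\varepsilon_b\circ fl .$$
Taking components and using Lemma 2(1), we obtain
$$R(\varepsilon)\simeq\prod_b\bigl(\varphi(\varepsilon_b)=\mathrm{id}_{ub}\bigr),\qquad L(\varepsilon)\simeq\prod_a\bigl(\psi^\varepsilon(\eta_a)=\mathrm{id}_{fa}\bigr).\tag{$*$}$$

**Lemma 4.** *An element of $R(\varepsilon)$ makes $\psi^\varepsilon$ a right inverse of $\varphi$. An element of $L(\varepsilon)$ makes it a left inverse.*

*Proof.* By Lemma 2 and the respective half of $(*)$,
$$\begin{aligned}
\varphi(\psi^\varepsilon(l))&=u\varepsilon_b\circ ufl\circ\eta_a=u\varepsilon_b\circ\eta_{ub}\circ l=l,\\
\psi^\varepsilon(\varphi(k))&=\varepsilon_b\circ fuk\circ f\eta_a=k\circ\varepsilon_{fa}\circ f\eta_a=k.\qquad ∎
\end{aligned}$$

**Lemma 5 (mates).** *Given $\alpha:R(\varepsilon)$ and $\beta:L(\varepsilon)$, the maps*
$$\theta\mapsto\varepsilon\circ\theta u\qquad\text{and}\qquad\kappa\mapsto\kappa f\circ f\eta$$
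*are inverse equivalences between $\hom_{B^A}(f,f)$ and $\hom_{B^B}(fu,1_B)$.*

*Proof.* The types $B^A$ and $B^B$ are Segal. Define $F:B^A\to B^B$ by $F(g):=gu$ and $G:B^B\to B^A$ by $G(h):=hf$. The arrows
$$g\eta:\hom(g,GFg),\qquad h\varepsilon:\hom(FGh,h)$$
are the components of a unit and a counit. The triangles $h\beta$ are the components of a witness of $R$ for these data, and the triangles $g\alpha$ are those of a witness of $L$. Apply Lemma 4 to $F$ and $G$ at the objects $f:B^A$ and $1_B:B^B$. Its maps $\psi$ and $\varphi$ are then the two displayed maps. ∎

## 5. The coherence cell

**Lemma 6.** *Suppose that $\theta\mapsto\varepsilon\circ\theta u:\hom(f,f)\to\hom(fu,1_B)$ is an equivalence. Then for every $\mu:\mathrm{Tri}(f\eta u,\varepsilon*\varepsilon;\varepsilon)$, the type*
$$\sum_{\beta:L(\varepsilon)}\mathrm{Tet}(\beta u,n_2,d,\mu)$$
*is contractible.*

*Proof.* We let part of the boundary vary. Let $Z$ be the type of quadruples
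$$\theta:\hom(f,f),\quad \kappa:\hom(fu,1_B),\quad r:\mathrm{Tri}(\theta u,\varepsilon;\kappa),\quad m:\mathrm{Tri}(f\eta u,\varepsilon*\varepsilon;\kappa).$$
Let $P(\theta,\kappa,r,m)$ be the type of pairs
$$p:\mathrm{Tri}(f\eta,\varepsilon f;\theta),\qquad T:\mathrm{Tet}(pu,n_2,r,m).$$
The type in the statement is $P(\mathrm{id}_f,\varepsilon,d,\mu)$. By (H1), it suffices to show that $Z$ and $\sum_ZP$ are contractible. In each case we group the variables into pairs, so that each pair ranges over a contractible type once the earlier pairs are fixed.

For $Z$, the pairs are:

- $(\kappa,m)$, by the Segal condition in $B^B$;
- $(\theta,r)$, which by Lemma 2(1) ranges over the fiber at $\kappa$ of the assumed equivalence.

For $\sum_ZP$, the pairs are:

- $(\theta,p)$, by the Segal condition in $B^A$;
- $(\kappa,r)$, by the Segal condition in $B^B$;
- $(m,T)$, by Lemma 1 in $B^B$. ∎

## 6. Proof of the theorem

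### Parts (a) and (b)

We apply (H3) with $U=\mathrm{Univ}(\eta)$. By Lemma 4, each type listed in (a) or (b) gives every $\varphi_{a,b}$ a right inverse and a left inverse, and so implies $\mathrm{Univ}(\eta)$. In (b) the right inverse comes from the given $\alpha$. The truncations can be eliminated because $\mathrm{Univ}(\eta)$ is a proposition.

Now assume $\mathrm{Univ}(\eta)$. We show that all six types are contractible.

**Step 1: the pair $(\varepsilon,\alpha)$.** By $(*)$,
$$\sum_\varepsilon R(\varepsilon)\simeq\prod_{b:B}\ \sum_{e:\hom(fub,b)}\bigl(\varphi_{ub,b}(e)=\mathrm{id}_{ub}\bigr).$$
This is a product of fibers of equivalences, so it is contractible. For the next three steps, let $(\varepsilon,\alpha)$ be any element of it.

**Step 2: a second triangle exists.** Lemma 4 gives $\varphi(\psi^\varepsilon(\eta_a))=\eta_a=\varphi(\mathrm{id}_{fa})$. Since $\varphi$ is an equivalence, $\psi^\varepsilon(\eta_a)=\mathrm{id}_{fa}$. By $(*)$, $L(\varepsilon)$ has an element. Hence $\|L(\varepsilon)\|$ is contractible, and both maps of Lemma 5 are equivalences.

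**Step 3: the pair $(\varepsilon',\beta)$.** By Lemma 2(1), $\sum_{\varepsilon'}L(\varepsilon')$ is equivalent to the fiber of $\kappa\mapsto\kappa f\circ f\eta$ at $\mathrm{id}_f$. It is contractible by Step 2.

**Step 4: the pairs $(\mu,\omega)$ and $(\beta,\tau)$.** The types of $\mu$ and $\omega$ do not involve $\beta$, so we may list the components of $\mathrm{Coh}(\varepsilon,\alpha)$ in the order $(\mu,\omega),(\beta,\tau)$. The first pair ranges over a contractible type by Lemma 1. For each value of it, so does the second, by Lemma 6 and Step 2. Hence $\mathrm{Coh}(\varepsilon,\alpha)$ is contractible.

Steps 2–4 prove (b). Together with Step 1, they show that $\|\mathrm{Quasi}(\eta)\|$, $\mathrm{Bi}(\eta)$ and $\mathrm{Half}(\eta)$ are contractible. This proves (a).

### Part (c)

Apply Lemma 3 with $c=fa$ for each $a$. It shows that $\eta\mapsto\varphi$ is an equivalence
$$\hom(1_A,uf)\simeq\prod_{a,b}\bigl(\hom(fa,b)\to\hom(a,ub)\bigr).$$
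Restricting to families of equivalences gives $\sum_\eta\mathrm{Univ}(\eta)\simeq\mathrm{Transp}(f)$. The other equivalences follow from (a).

### Part (d)

By (c), the first four types are equivalent. We show that the second is a proposition.

Call a pair $(c,e)$, with $c:B$ and $e:\hom(a,uc)$, *universal* if $k\mapsto uk\circ e$ is an equivalence $\hom(c,b)\to\hom(a,ub)$ for every $b$. Distributing Π over Σ gives
$$\sum_{f,\eta}\mathrm{Univ}(\eta)\simeq\prod_{a:A}\ \sum_{(c,e)}\bigl((c,e)\text{ is universal}\bigr).$$
Universality is a proposition. So it suffices to show that any two universal pairs $(c,e)$ and $(c',e')$ for the same $a$ are equal.

Universality provides $k:\hom(c,c')$ and $l:\hom(c',c)$ with $uk\circ e=e'$ and $ul\circ e'=e$. Then
$$u(l\circ k)\circ e=e=u(\mathrm{id}_c)\circ e,$$
so $l\circ k=\mathrm{id}_c$. Likewise $k\circ l=\mathrm{id}_{c'}$. Thus $(c,\mathrm{id}_c)$ and $(c',k)$ both underlie elements of $\sum_b(c\cong b)$, which is contractible because $B$ is Rezk. They are therefore equal in $\sum_b\hom(c,b)$. Applying $(b,j)\mapsto(b,uj\circ e)$ gives
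$$(c,e)=(c,u(\mathrm{id}_c)\circ e)=(c',uk\circ e)=(c',e').$$

The fifth type is a proposition by definition. It is implied by the third, by forgetting $\mu,\omega,\tau$. It implies the second by (a), since the second is now known to be a proposition. This completes the proof. ∎

## 7. Two complements

The proof above bypasses two results of [RS] that are of independent interest. Both can be recovered briefly.

### The dependent Yoneda lemma

A family $C$ over $X$ is *covariant* if the following holds for every $k:\hom_X(x,y)$ and $v:C(x)$. The type of pairs consisting of $w:C(y)$ and a section of $C$ along $k$ from $v$ to $w$ is contractible. Write $k_*v$ for the first component of its center. Any section along $k$ from $v$ to $w$ then gives $k_*v=w$.

**Proposition 7.** *Let $X$ be any type and $x:X$. Put $o:=(x,\mathrm{id}_x)$ in $S:=\sum_y\hom(x,y)$. For every covariant family $C$ over $S$, evaluation at $o$ is an equivalence $\bigl(\prod_{z:S}C(z)\bigr)\to C(o)$.*

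*Proof.* For $z\equiv(y,k)$, define $\gamma^z:\hom_S(o,z)$ by $\gamma^z(s):=(k(s),k|_s)$. Note that $\gamma^o\equiv\mathrm{id}_o$. Send $v:C(o)$ to the section $z\mapsto(\gamma^z)_*v$.

The constant section at $v$ along $\gamma^o$ gives $(\gamma^o)_*v=v$. For $\sigma:\prod_zC(z)$, the section $s\mapsto\sigma(\gamma^z(s))$ gives $(\gamma^z)_*\sigma(o)=\sigma(z)$. So this map is inverse to evaluation. ∎

This is [RS, Theorem 9.5] without the Segal hypothesis. For families depending only on $y$, it is the Yoneda lemma [RS, Theorem 9.1]. I claim no novelty here. The formula for the inverse appears in [RS, §9], directed deformation retractions are standard [HM, Lemma 2.1], and Rasekh [Ra] proved a Yoneda lemma for arbitrary simplicial spaces.

### Incoherent adjunctions

A *quasi-transposing adjunction* is a family of maps $\hom(fa,b)\to\hom(a,ub)$, together with one family of maps in the other direction and homotopies making it both a right and a left inverse.

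**Proposition 8** ([RS, Theorem 11.8]). *For $f:A\to B$ and $u:B\to A$ between Segal types, $\sum_\eta\mathrm{Quasi}(\eta)$ is equivalent to the type of quasi-transposing adjunctions.*

*Proof.* By Lemma 3, it suffices to fix $\eta$ and compare $\mathrm{Quasi}(\eta)$ with the type $J$ of two-sided inverse families of $\varphi$, with their homotopies.

Let $I$ be the type of pairs of a right inverse family $\psi$ and a left inverse family $\psi'$ of $\varphi$, with their homotopies. This is $\mathrm{Univ}(\eta)$ expressed by bi-invertibility. Lemma 4 gives a map $\mathrm{Bi}(\eta)\to I$ with $\psi:=\psi^\varepsilon$ and $\psi':=\psi^{\varepsilon'}$. By part (a) it is a map between equivalent propositions, hence an equivalence.

The dual of Lemma 3, obtained by reversing the interval, shows that $\varepsilon\mapsto\psi^\varepsilon$ is an equivalence. Therefore
$$\mathrm{Quasi}(\eta)\simeq\sum_{\mathrm{Bi}(\eta)}(\varepsilon=\varepsilon')\simeq\sum_I(\psi=\psi')\simeq J,$$
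where the outer equivalences contract based path spaces. ∎
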